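# The sharp uniform convergence rate of PageRank on random directed geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan, Calder and Osting proved that normalized PageRank on a random directed geometric graph with $n$ points and bandwidth $h$ approximates the solution of an elliptic equation, with uniform error $O(h+\sqrt{\log n/(nh^{d+2})})$. We prove that for $d\ge3$ the error is
$$O_{\mathbb P}\Big(h^2+\frac1{nh^d}+h\sqrt{\frac{\log n}{nh^d}}\Big),$$
with analogous bounds for $d=1,2$. This holds down to the connectivity scale, for drifts that need not be small, and for anisotropic weights. We prove a matching lower bound for every $d\ge2$ throughout this range of bandwidths. This answers their question about linear rates at small length scales.

## 1. Introduction

### 1.1 The model

We use the model of [YCO]. Let $X_n=\{x_1,\dots,x_n\}$, $n\ge2$, be an i.i.d. sample from a density $\rho>0$ on $\mathbb T^d$. Put
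$$\omega(x,y)=\Phi\Big(\frac{|B(x)(y-x-\varepsilon b(x))|}{h}\Big),\qquad d_n(x)=\sum_{y\in X_n}\omega(x,y).$$
All our results also hold if self-loops are removed by setting $\omega(x,x)=0$. The PageRank vector $r_n$ and its normalization $u_n$ are defined on $X_n$ by
$$r_n(x)-(1-\alpha)\sum_{y\in X_n}\frac{\omega(y,x)}{d_n(y)}r_n(y)=\alpha v(x),\qquad u_n=\frac{nh^d}{d_n}r_n .$$
Set $\gamma=(1-\alpha)/\alpha$, $\gamma_h=\gamma h^2$ and $\gamma_\varepsilon=\gamma\varepsilon$. We fix $\theta\in(0,1)$ and $\Gamma\ge1$, and assume the following.

- $\rho,b\in C^{2,\theta}$, $v\in C^{1,\theta}$ and $B\in C^{3,\theta}(\mathbb T^d;GL_d(\mathbb R))$.
- $\Phi\ge0$ is bounded, nonincreasing and supported in $[0,2]$, with $\int_{\mathbb R^d}\Phi(|z|)\,dz=1$. Either $\Phi$ is Lipschitz on $[0,\infty)$, or $b=0$ and $B=I$.
- $\Gamma^{-1}\le\gamma_h\le\Gamma$ and $0\le\gamma_\varepsilon\le\Gamma$.

Let $S=B^{-1}$, $m=|\det S|$, $\sigma_\Phi=\int\Phi(|z|)z_1^2\,dz$ and $a=\sigma_\Phi mSS^T$. With summation over repeated indices, the limit equation is
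$$m\rho^2u+\operatorname{div}\mathcal J=\rho v,\qquad \mathcal J_i=\rho^2\Big(\gamma_\varepsilon mb_iu-\frac{\gamma_h}2\partial_j(a_{ij}u)\Big).\tag{1}$$
For $B=I$ this is the equation of [YCO]:
$$u+\gamma_\varepsilon\rho^{-2}\operatorname{div}(\rho^2bu)-\tfrac12\sigma_\Phi\gamma_h\rho^{-2}\operatorname{div}(\rho^2\nabla u)=\rho^{-1}v.$$
We study the error $e_n=\max_{X_n}|u_n-u|$.

### 1.2 Previous results

The best result I know for this problem is [YCO, Theorem 2.3]. It assumes that $B=I$, $\Phi$ is smooth, $\gamma_\varepsilon,\gamma_h\le1$ and $\eta:=\|\rho^{-2}\operatorname{div}(\rho^2b)\|_\infty<1$. For small $\varepsilon+h$ and $0<\lambda\le1$ it gives
$$e_n\le C(\lambda+\varepsilon+h)\quad\text{with probability at least }1-Cne^{-cnh^{d+2}\lambda^2},\tag{2}$$
with constants depending on $\gamma_h$ and $\eta$. Convergence requires $nh^{d+2}\gg\log n$, and the best resulting rate is $(\log n/n)^{1/(d+4)}$. Section 5.1 of [YCO] asks for a proof of the rate $O(h)$ at three smaller length scales. Its Appendix A discusses general $B$ without proving convergence.

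More is known for related problems on undirected graphs.

- Uniform rates were obtained for graph regression by García Trillos and Murray [GM], and for eigenvectors by Calder, García Trillos and Lewicka [CGL].
- Cheng and Wu [CW] approximate the heat semigroup uniformly with error $h^2+\sqrt{\log n/(nh^{d+2})}$, up to logarithms. This gives $n^{-2/(d+6)}$.
- García Trillos, Li and Venkatraman [GLV] obtain error $h^2\log(1/h)$ for eigenpairs in a discrete $H^1$ norm when $nh^{d+4}\gtrsim\log n$. This gives $n^{-2/(d+4)}$ up to logarithms, which is the minimax rate in $H^1$.
- Bae and Polonik [BP] prove first-order spectral expansions with a remainder of order $1/(nh^{d+4})$, up to logarithms.
- Armstrong and Venkatraman [AV] prove optimal spectral rates for homogeneous Poisson clouds of fixed mean degree. The diffusivity in their limit is a homogenized coefficient, rather than the explicit one in (1).

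These works concern other equations and geometries, so they are benchmarks and not special cases of what follows.

### 1.3 New results

Write
$$k=nh^d,\qquad \ell=\begin{cases}1/h&d=1,\\ \log(1/h)&d=2,\\ 1&d\ge3,\end{cases}\qquad \mathcal R_n=h^2+\frac1k+h\sqrt{\frac{\ell\log n}{k}}.$$
Constants $c,C,h_0>0$ depend only on $d,\theta,\Gamma,\Phi,\rho,b,B$ and an upper bound for $\|v\|_{C^{1,\theta}}$.

**Theorem 1 (upper bound).** Equation (1) has a unique solution $u\in C^{3,\theta}$. If $h\le h_0$, $k\ge C\log n$ and $1\le t\le k/C$, then with probability at least $1-4e^{-t}$,
$$e_n\le C\Big(h^2+\frac tk+h\sqrt{\frac{\ell\,(t+\log n)}{k}}\Big).$$
In particular, $e_n=O_{\mathbb P}(\mathcal R_n)$.

**Theorem 2 (lower bound).** Let $d\ge2$, $\rho\equiv1$, $b=0$ and $B=I$. Let $n\to\infty$ and $h\to0$ with $k\ge C\log n$. Suppose that $\gamma_h$ converges, and that $v$, which may depend on $n$, converges in $C^{1,\theta}$ to a nonconstant function with nonzero integral. Then for every $\delta>0$ there is $c_\delta>0$ such that
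$$\liminf_{n\to\infty}\mathbb P(e_n\ge c_\delta\mathcal R_n)\ge1-\delta .$$

Theorem 1 removes the hypotheses $\eta<1$ and $B=I$. The two theorems also have the following consequences.

1. Whenever (2) is nonvacuous, taking $t\asymp nh^{d+2}\lambda^2$ improves its error to $Ch^2(1+\lambda\sqrt\ell)$, with a failure probability of the same form.
2. We have $e_n\to0$ in probability whenever $h\to0$ and $nh^d\ge C\log n$. This is the connectivity scale.
3. Taking $h=(\log n/n)^{1/(d+2)}$ and $t=2\log n$ gives the almost sure rate $(\log n/n)^{2/(d+2)}$ for $d\ge3$, and $n^{-1/2}\log n$ for $d=2$.
4. For $d\ge2$, the linear rate $e_n=O_{\mathbb P}(h)$ holds if $\liminf nh^{d+1}>0$. In the setting of Theorem 2 this condition is also necessary.

The example in [YCO, Section 5.1] has $d=2$ and an indicator kernel, and it satisfies the hypotheses of Theorem 2. The proposed linear rate is therefore true at two of the three scales considered there and false at the third:

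| Bandwidth $h$ | Exact order of $e_n$ in probability |
|---|---|
| $n^{-1/4}$ | $n^{-1/2}\log n\ll h$ |
| $2n^{-1/3}$ | $n^{-1/3}\asymp h$ |
| $n^{-1/2}\log n$ | $(\log n)^{-2}\gg h$ |

As in (2), the constants depend on a lower bound for $\gamma_h$, and here so does $h_0$. We do not treat the first-order limit $\gamma_h\to0$ or the time-dependent problem.

**Method.** We first prove a deterministic estimate from a negative Sobolev norm to the maximum norm. We then add to the averaged solution a corrector that is linear in the empirical measure. An exact identity, (15), shows that the remaining residual is a discrete divergence of size $1/k$, up to terms that are equally small.

Measuring the consistency error in a negative norm follows [AV, GLV]. Correctors are a standard device in homogenization, and the level-set iteration is that of De Giorgi and Stampacchia [St].

## 2. Operators and norms

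Throughout, $h\le h_0$. Let $\mu=\rho\,dx$, $\mu_n=\frac1n\sum_i\delta_{x_i}$, $\nu=\mu_n-\mu$ and $K=h^{-d}\omega$. We have $\gamma\asymp h^{-2}$, $\varepsilon\le Ch^2$ and $h\sqrt\ell\le1$. For suitable constants $R,c_0$,
$$ch^{-d}\mathbf 1_{0<|x-y|\le c_0h}\le K(x,y)\le Ch^{-d}\mathbf 1_{|x-y|\le Rh},\qquad |K(x,y)-K(y,x)|\le Ch^{1-d}.$$
The last bound is trivial when $b=0$ and $B=I$. Otherwise it holds because $\Phi$ is Lipschitz and its two arguments differ by $O(h)$ when $|x-y|\le Rh$.

For a function $w$ and a finite signed measure $\sigma$, define
$$F_w(x,y)=\gamma[K(x,y)w(x)-K(y,x)w(y)],\qquad G_w(x,y)=K(x,y)w(x)+F_w(x,y),$$
$D_\sigma(x)=\int K(x,y)\,d\sigma(y)$, and
$$A_\sigma w(x)=\int G_w(x,y)\,d\sigma(y)=(1+\gamma)D_\sigma(x)w(x)-\gamma\int K(y,x)w(y)\,d\sigma(y).\tag{3}$$
Write $A=A_\mu$ and $A_n=A_{\mu_n}=A+A_\nu$. The PageRank equation is exactly $A_nu_n=v$ on $X_n$.

The flux $F_w$ is antisymmetric, and
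$$F_w(x,y)=\gamma K(x,y)(w(x)-w(y))+O(h^{-d-1})|w(y)|\mathbf 1_{|x-y|\le Rh}.\tag{4}$$
Antisymmetry gives
$$\int\phi A_\sigma w\,d\sigma=\int D_\sigma\phi w\,d\sigma+\frac12\iint(\phi(x)-\phi(y))F_w(x,y)\,d\sigma\,d\sigma.\tag{5}$$

Partition $\mathbb T^d$ into $N^d$ congruent cubes $Q$, with $1/N\asymp h$. Choose $N$ so that the union of two cubes sharing a face has diameter at most $c_0h$. Let $Q^*$ be the union of the cubes within distance $2Rh$ of $Q$.

Call a probability measure $\sigma$ **regular** if $\frac12\mu(Q)\le\sigma(Q)\le2\mu(Q)$ for every $Q$. In that case $c\le D_\sigma\le C$ everywhere. Let $\mathcal E$ be the event that $\mu_n$ is regular. Under the hypotheses of Theorem 1, Chernoff's inequality gives
$$\mathbb P(\mathcal E^c)\le2N^de^{-ck}\le e^{-t}.\tag{6}$$

For regular $\sigma$, let $\|\cdot\|_q$ be the $L^q(\sigma)$ norm, and put
$$[\phi]_q^q=h^{-d-q}\iint_{|x-y|\le Rh}|\phi(x)-\phi(y)|^q\,d\sigma\,d\sigma,\qquad\|\phi\|_{1,q}=\|\phi\|_q+[\phi]_q,$$
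$$\|f\|_{-1,q}=\sup\Big\{\int f\phi\,d\sigma:\|\phi\|_{1,q'}\le1\Big\},\qquad \frac1q+\frac1{q'}=1.$$
Let $\phi_Q$ be the $\sigma$-average of $\phi$ over $Q$, and let $\bar\phi$ equal $\phi_Q$ on each $Q$.

**Lemma 3.** Let $\sigma$ be regular.

(a) For $1\le q\le2$,
$$h^q[\phi]_q^q\asymp\iint K(x,y)|\phi(x)-\phi(y)|^q\,d\sigma\,d\sigma\asymp\sum_Q\int_{Q^*}|\phi-\phi_Q|^q\,d\sigma.$$
In particular, $\|\phi-\bar\phi\|_q^q+\sum_Q\sum_{Q'\subset Q^*}h^d|\phi_Q-\phi_{Q'}|^q\le Ch^q[\phi]_q^q$.

(b) For $h\le r\le1$, we have $\|\phi\|_2\le Cr[\phi]_2+Cr^{-d/2}\|\phi\|_1$.

(c) We have $\max_Q|\phi_Q|\le Ch^{1-d/2}\sqrt\ell\,\|\phi\|_{1,2}$.

*Proof.* (a) The second quantity is at most $C$ times the first, by the upper bound on $K$. The first is at most $C$ times the third, by the triangle inequality.

If $Q,Q'$ share a face, Jensen's inequality and the lower bound on $K$ give
$$\int_Q|\phi-\phi_Q|^q\,d\sigma+h^d|\phi_Q-\phi_{Q'}|^q\le C\iint_{Q\times(Q\cup Q')}K|\phi(x)-\phi(y)|^q\,d\sigma\,d\sigma.$$
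Each cube in $Q^*$ is joined to $Q$ by a chain of boundedly many such pairs. Summing bounds the third quantity by $C$ times the second.

(b), (c) Let $\hat\phi(\zeta)$, for $\zeta\in\mathbb Z^d\cap(-N/2,N/2]^d$, be the discrete Fourier coefficients of $(\phi_Q)_Q$, normalized by $N^{-d}$. Then $|\hat\phi(\zeta)|\le C\|\phi\|_1$. Parseval's identity and (a) give
$$\sum|\hat\phi(\zeta)|^2\asymp\|\bar\phi\|_2^2,\qquad\sum|\zeta|^2|\hat\phi(\zeta)|^2\le C[\phi]_2^2.$$
For (b), split the first sum at $|\zeta|=1/r$ and use $\|\phi-\bar\phi\|_2\le Ch[\phi]_2$. For (c), use Cauchy–Schwarz and $\sum(1+|\zeta|^2)^{-1}\le Ch^{2-d}\ell$. ∎

## 3. Stability

Fix $p=d+1$.

**Proposition 4.** If $\sigma$ is regular, then $A_\sigma$ is a bijection on the bounded Borel functions on $\mathbb T^d$. If $A_\sigma w=f$, then
$$\|w\|_{1,2}\le C\|f\|_{-1,2},\tag{7}$$
$$|w(x)|\le C\|f\|_{-1,p}+Ch^2|f(x)|\qquad\text{for every }x\in\mathbb T^d.\tag{8}$$

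*Proof.* **Invertibility.** By (3), $A_\sigma=\alpha^{-1}D_\sigma(\mathrm{Id}-(1-\alpha)\mathcal K)$, where $\mathcal Kw=D_\sigma^{-1}\int K(y,\cdot)w(y)\,d\sigma(y)$. The operator $\mathcal K$ has norm at most one on $L^1(D_\sigma\sigma)$, and it maps this space boundedly into the bounded functions. The Neumann series therefore converges uniformly and inverts $A_\sigma$. The same norm bound gives
$$\|g\|_1\le C\|A_\sigma g\|_1\qquad\text{for }g\in L^1(\sigma).\tag{9}$$

**Energy estimate.** By (4), (5), Lemma 3(a) and Young's inequality,
$$\int\phi A_\sigma\phi\,d\sigma\ge c\|\phi\|_{1,2}^2-C_0\|\phi\|_2^2.\tag{10}$$
The Lax–Milgram theorem gives $w_1\in L^2(\sigma)$ with $(A_\sigma+C_0)w_1=f$ and $\|w_1\|_{1,2}\le C\|f\|_{-1,2}$. Since $A_\sigma(w-w_1)=C_0w_1$, (9) yields $\|w\|_1\le C\|f\|_{-1,2}$.

Now take $\phi=w$ in (10), and bound $\|w\|_2$ by Lemma 3(b) with a small fixed $r$. Absorbing the term $Cr^2[w]_2^2$ proves (7).

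**Maximum estimate.** Let $M>\|f\|_{-1,p}$, and let $\delta_0$ be a small constant. Suppose that
$$s\ge0,\qquad\sigma(w>s)\le\delta,\qquad h^d/4\le\delta\le\delta_0,$$
and put $\phi=(w-s)_+$. Hölder's inequality gives $\|\phi\|_1\le\delta^{1/2}\|\phi\|_2$ and $\|\phi\|_{1,p'}\le C\delta^{1/2-1/p}\|\phi\|_{1,2}$. Lemma 3(b), with $r$ a large constant times $\delta^{1/d}$, then gives
$$\|\phi\|_2\le C\delta^{1/d}[\phi]_2.$$

Write $w=\phi+s-(s-w)_+$. The functions $\phi$ and $(s-w)_+$ are nonnegative and have zero product, so (3) gives $\int\phi A_\sigma(s-w)_+\,d\sigma\le0$. By (4) and (5), $\int\phi A_\sigma1\,d\sigma\ge-C[\phi]_1$. Hence (10) implies
$$c\|\phi\|_{1,2}^2\le C_0\|\phi\|_2^2+C(M+s)\|\phi\|_{1,p'}.$$
For small $\delta_0$ the first term on the right can be absorbed. We obtain
$$\|(w-s)_+\|_2\le C_1(M+s)\delta^{1/2+\kappa},\qquad\kappa=\frac1d-\frac1p>0.\tag{11}$$

We may assume $h^d<\delta_0$. By (7) and Chebyshev's inequality, $\sigma(w>s_0)\le\delta_0$ for $s_0=CM$. Define
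$$\delta_j=4^{-j}\delta_0,\qquad s_{j+1}=s_j+2C_1(M+s_j)\delta_j^\kappa.$$
Then $M+s_j\le(M+s_0)\prod_i(1+2C_1\delta_i^\kappa)\le CM$ for all $j$.

Let $j_*$ be the first index with $\delta_{j_*}\le h^d$. By induction, (11) and Chebyshev's inequality give $\sigma(w>s_j)\le\delta_j$ for all $j\le j_*$. Applying (11) once more gives $\|(w-s_{j_*})_+\|_2\le CMh^{d/2}$. Finally, by (3) and Cauchy–Schwarz,
$$w(x)\le Ch^2|f(x)|+Cs_{j_*}+Ch^{-d/2}\|(w-s_{j_*})_+\|_2\le Ch^2|f(x)|+CM.$$
Apply the same argument to $-w$, and let $M\downarrow\|f\|_{-1,p}$. ∎

## 4. The averaged problem

Let $\mathcal Lu$ denote the left side of (1). This operator is uniformly elliptic with $C^{1,\theta}$ coefficients. By Schauder theory [GT, Chapter 6], $\mathcal L:C^{3,\theta}\to C^{1,\theta}$ is Fredholm of index zero. Its formal adjoint is
$$\mathcal L^*\phi=m\rho^2\phi-\gamma_\varepsilon m\rho^2b\cdot\nabla\phi-\tfrac12\gamma_ha_{ij}\partial_j(\rho^2\partial_i\phi).$$
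The zeroth-order coefficient is positive, so the maximum principle and Schauder theory show that $\mathcal L^*:C^{2,\theta}\to C^{0,\theta}$ is onto. Thus $\mathcal L$ is injective, and hence invertible. Its inverse is continuous in $(\gamma_\varepsilon,\gamma_h)$, which ranges over a compact set. Therefore (1) has a unique solution, and $\|u\|_{C^{3,\theta}}\le C$.

Let $U=A^{-1}v$.

**Lemma 5.** $\sup|U-u|\le Ch^2$.

*Proof.* Put $\beta=Au-v$. We claim that
$$\sup|\beta|\le Ch,\qquad\Big|\int\phi\beta\,d\mu\Big|\le Ch^2\int(|\phi|+|\nabla\phi|)\,dx\quad\text{for smooth }\phi.\tag{12}$$
Assume this for now. By mollification, the second bound extends to functions of bounded variation. For any $\phi$, Lemma 3(a) with $\sigma=\mu$ gives $\|\bar\phi\|_{BV}\le C\|\phi\|_{1,1}$ and $\|\phi-\bar\phi\|_1\le Ch[\phi]_1$. Applying the second bound in (12) to $\bar\phi$ and the first to $\phi-\bar\phi$ gives $\|\beta\|_{-1,p}\le Ch^2$. The lemma then follows from (8).

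**Notation for the proof of (12).** Let $\tau=\varepsilon/h^2$ and $f=mu$. For $|z|\le2$ and $0\le s\le1$, set
$$\xi=hSz+\tau h^2b,\qquad T_s=\mathrm{id}+s\xi,\qquad P_sg=(g/\det DT_s)\circ T_s^{-1}.$$
For small $h$, $T_s$ is a diffeomorphism, and $\int\phi P_sg\,dx=\int g\,\phi\circ T_s\,dx$. Write $\langle\cdot\rangle$ for integration against $\Phi(|z|)\,dz$. For continuous $g$,
$$\int K(\cdot,y)g(y)\,dy=m\langle g\circ T_1\rangle,\qquad\int K(y,\cdot)g(y)\,dy=\langle P_1(mg)\rangle.$$
The first identity is a change of variables. The second follows by duality, since both sides are continuous. In particular, $D_\mu=m\rho+O(h^2)$.

In the expansions below, $\tau$ is fixed and $h$ may have either sign. For $g\in C^3$,
$$P_sg=g-s\operatorname{div}(g\xi)+\tfrac12s^2\partial_i\partial_j(g\xi_i\xi_j)+O(h^3).\tag{13}$$
Indeed, since $S\in C^3$ and $b\in C^2$, Taylor's theorem shows that $P_sg$ is a quadratic polynomial in $h$ with continuous coefficients, up to a uniform $O(h^3)$. Expanding $\int g\,\phi\circ T_s\,dx$ for smooth $\phi$ identifies these coefficients. Similarly, $P_sg=g-s\operatorname{div}(g\xi)+O(h^2)$ for $g\in C^2$.

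Define $V_i=\rho^2\big(f\xi_i-\frac12\partial_j(f\xi_i\xi_j)\big)$. Then $\gamma\langle V\rangle=\mathcal J+O(h^2)$ in $C^1$.

At a fixed point $x$, let $E(\zeta)=\rho(x+\zeta)-\rho(x)-\nabla\rho(x)\cdot\zeta$. It satisfies $|E(\zeta)|\le C|\zeta|^2$ and $|\nabla E(\zeta)|\le C|\zeta|$.

**The pointwise bound.** We have
$$Au-D_\mu u=\gamma\big\langle f\,\rho\circ T_1-(\rho\circ T_1^{-1})P_1f\big\rangle.$$
Use (13), the expansion $T_1^{-1}x=x-\xi+(D\xi)\xi+O(h^3)$, and the identity $\partial_j(f\xi_i\xi_j)=f((D\xi)\xi)_i+\xi_i\operatorname{div}(f\xi)$. The expression inside the average becomes
$$\rho^{-1}\operatorname{div}V+f\,[E(hSz)-E(-hSz)]+O(h^3).$$
The middle term is odd in $z$. Hence $Au=m\rho u+\rho^{-1}\operatorname{div}\mathcal J+O(h)=v+O(h)$.

**The weak bound.** Since $\phi\circ T_1-\phi=\int_0^1(\nabla\phi\circ T_s)\cdot\xi\,ds$, we have
$$\int\phi(Au-D_\mu u)\,d\mu=-\int\nabla\phi\cdot\mathcal J_h\,dx,$$
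where, with $y=T_s^{-1}x$,
$$\mathcal J_h(x)=\gamma\Big\langle\int_0^1\rho(y)\rho(T_1y)P_s(f\xi)(x)\,ds\Big\rangle.$$
Note that $y-x=-s\xi(y)$ and $T_1y-x=(1-s)\xi(y)$.

Let $W$ be the integrand with both factors $\rho$ replaced by the first-order Taylor polynomial of $\rho$ at $x$. The error in this replacement is
$$h\rho f\,[E(-shSz)+E((1-s)hSz)]\,Sz+O(h^4).$$
The displayed term changes sign under $(s,z)\mapsto(1-s,-z)$, so it integrates to zero.

Since $P_s(f\xi)=hP_s(fSz)+\tau h^2P_s(fb)$, the expansions above give
$$W=hW_1+h^2W_2+h^3W_3+O(h^4).$$
The quantity $W$ is unchanged under $(h,z)\mapsto(-h,-z)$. Thus $W_1$ and $W_3$ are odd in $z$ and average to zero. To identify the remaining coefficient, note that
$$W_i^{\,\prime}:=\big(\rho^2+(1-2s)\rho\nabla\rho\cdot\xi\big)\big(f\xi_i-s\partial_j(f\xi_i\xi_j)\big)$$
differs from the $i$th component of $W$ by $O(h^3)$. Hence $\int_0^1W\,ds=V+O(h^3)$. Comparing coefficients of $h^2$ gives $\gamma_h\langle\int_0^1W_2\,ds\rangle=\mathcal J$.

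Therefore $\mathcal J_h=\mathcal J+O(h^2)$. Together with (1) and $D_\mu=m\rho+O(h^2)$, this proves (12). ∎

Lemma 5 gives $|U(x)-U(z)|\le Ch$ for $|x-z|\le Rh$. Consequently,
$$|F_U(x,z)|+|G_U(x,z)|\le Ch^{-d-1}\mathbf 1_{|x-z|\le Rh},\qquad\Big|\int G_U(x,z)\,d\mu(x)\Big|\le C.\tag{14}$$
The first bound follows from (4). For the second, antisymmetry and $AU=v$ give $\int F_U(x,z)\,d\mu(x)=D_\mu(z)U(z)-v(z)$.

## 5. The corrector

Define the deterministic functions $\psi_z$ and the random corrector $\chi$ by
$$\psi_z=-A^{-1}[G_U(\cdot,z)],\qquad\chi=\int\psi_z\,d\nu(z).$$
The Neumann series shows that $\psi_z(x)$ is bounded and jointly measurable. By linearity, $A\chi=-A_\nu U$.

For a function $g$, write $|g|_*=\sup|g|+h^{-d/2}\|g\|_{L^2(\mu)}$.

**Lemma 6.** For all $x,y$, with $|\cdot|_*$ taken in the variable $z$,
$$|\psi_z(x)|_*\le Ch^{1-d}\sqrt\ell\le Ch^{-d},\qquad|F_{\psi_z}(x,y)|_*+|G_{\psi_z}(x,y)|_*\le Ch^{-2d-1}.$$

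*Proof.* In this proof the norms of Section 2 refer to $\mu$. For a finite signed measure $\lambda$, put
$$\|\lambda\|^2=h^{-d}\sum_Q|\lambda|(Q)^2,\qquad w=\int\psi_z\,d\lambda(z),$$
so that $Aw=-A_\lambda U$. For $z\in Q$, (14) gives
$$\Big|\int\phi(x)G_U(x,z)\,d\mu(x)\Big|\le C|\phi_Q|+Ch^{-d-1}\int_{Q^*}|\phi-\phi_Q|\,d\mu.$$
Integrating against $|\lambda|$ and using Cauchy–Schwarz and Lemma 3(a) gives $\|Aw\|_{-1,2}\le C\|\lambda\|$. Also $\sup|Aw|\le Ch^{-1-d/2}\|\lambda\|$, by (14). By (7) and Lemma 3,
$$|w_Q|\le Ch^{1-d/2}\sqrt\ell\,\|\lambda\|,\qquad h^{-d}\int_{Q^*}|w-w_Q|\,d\mu\le Ch^{1-d/2}\|\lambda\|.$$

Let $x$ be within distance $Rh$ of $Q$. Apply (3) to $w-w_Q$, and use $|A1|\le C/h$. This gives
$$|w(x)-w_Q|\le Ch^2|Aw(x)|+Ch|w_Q|+Ch^{-d}\int_{Q^*}|w-w_Q|\,d\mu\le Ch^{1-d/2}\|\lambda\|.$$
Together with (4), we obtain for all $x,y$
$$|w(x)|\le Ch^{1-d/2}\sqrt\ell\,\|\lambda\|,\qquad|F_w(x,y)|+|G_w(x,y)|\le Ch^{-1-3d/2}\|\lambda\|.$$
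Taking $\lambda=\delta_z$, for which $\|\lambda\|=h^{-d/2}$, gives the supremum bounds. Taking $\lambda=g\mu$, for which $\|\lambda\|\le C\|g\|_{L^2(\mu)}$, gives the $L^2$ bounds by duality. ∎

We use the following inequality of Giné, Latała and Zinn. It is the moment form of [GLZ, Theorem 3.3], combined with decoupling [dG, Theorem 3.1.1]. If a bounded kernel $H$ has $\mu$-mean zero in each variable, then for $q\ge2$,
$$\Big\|\sum_{i\ne j}H(x_i,x_j)\Big\|_{L^q(\mathbb P)}\le C\Big(qn\|H\|_{L^2(\mu\otimes\mu)}+q^{3/2}\sqrt n\,\varsigma+q^2\sup|H|\Big).$$
Here $\varsigma$ is the supremum of the $L^2(\mu)$ norms of the sections $H(y,\cdot)$ and $H(\cdot,z)$.

**Lemma 7.** Let $2\le q\le k$.

(a) $\|\int g\,d\nu\|_{L^q(\mathbb P)}\le Ch^d|g|_*\sqrt{q/k}$.

(b) Suppose that $H(y,z)=0$ for $y$ outside a set $\Sigma$ with $\mu(\Sigma)\le Ch^d$, and that $\sup_y|H(y,\cdot)|_*\le M$. Then
$$\Big\|\iint H\,d\nu\,d\nu\Big\|_{L^q(\mathbb P)}\le CMh^{2d}\,\frac qk .$$

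Both bounds also hold conditionally on any one sample point, and $g,H,\Sigma$ may then depend on that point.

*Proof.* (a) Bernstein's inequality gives the bound $C(\sqrt{q/n}\,\|g\|_{L^2(\mu)}+(q/n)\sup|g|)$, which suffices. A conditioned point contributes at most $2\sup|g|/n$.

(b) Take $M=1$, and let $\tilde H$ be $H$ centred in both variables. Then $n^2\iint H\,d\nu\,d\nu=\sum_{i,j}\tilde H(x_i,x_j)$. We have $\sup|\tilde H|\le4$ and $\|\tilde H\|_{L^2(\mu\otimes\mu)}\le Ch^d$, and all sections of $\tilde H$ have $L^2$ norm at most $Ch^{d/2}$. The off-diagonal sum therefore has $L^q$ norm at most
$$C(qk+q^{3/2}k^{1/2}+q^2)\le Cqk.$$
Since $|\tilde H(y,y)|\le2\cdot\mathbf 1_\Sigma(y)+2\mu(\Sigma)$, part (a) bounds the norm of the diagonal sum by $Ck$.

If we condition on $x_1$, these estimates apply to the other $n-1$ points. The remaining terms are $\tilde H(x_1,x_1)$ and two centred linear sums, whose norms are at most $Ck$ by (a). Dividing by $n^2$ finishes the proof. ∎

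## 6. Proof of Theorem 1

Theorem 1 follows from Lemma 5 and the following expansion.

**Proposition 8.** Under the hypotheses of Theorem 1, with probability at least $1-4e^{-t}$,
$$\max_{X_n}|u_n-U-\chi|\le C\,\frac{t+h\log n}k,\qquad\max_{X_n}|\chi|\le Ch\sqrt{\frac{\ell\,(t+\log n)}k}.$$

*Proof.* Since $AU=v$ and $A\chi=-A_\nu U$, we have
$$A_n(U+\chi)-v=A_\nu\chi=:Z.$$
On $\mathcal E$, Proposition 4 with $\sigma=\mu_n$ gives
$$\max_{X_n}|u_n-U-\chi|\le C\|Z\|_{-1,p}+Ch^2\max_{X_n}|Z|.$$
We estimate the two terms on the right. Let $p\le q\le k$.

**Step 1: pointwise moments.** We have $Z(x)=\iint G_{\psi_z}(x,y)\,d\nu(y)\,d\nu(z)$. Lemmas 6 and 7, applied conditionally on $x_i$, give
$$\|hZ(x_i)\|_{L^q(\mathbb P)}\le Cq/k,\qquad\|\chi(x_i)\|_{L^q(\mathbb P)}\le Ch\sqrt{\ell q/k}.$$

**Step 2: the divergence identity.** The signed measure
$$\Pi=\mu_n\otimes\nu+\nu\otimes\mu=\mu_n\otimes\mu_n-\mu\otimes\mu$$
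is symmetric. Adding $0=\int_Q(A\chi+A_\nu U)\,d\nu$ to $\int_QZ\,d\mu_n$ gives
$$\int_QZ\,d\mu_n=\iint_{Q\times\mathbb T^d}G_\chi\,d\Pi+\iint_{Q\times\mathbb T^d}G_U\,d\nu\,d\nu=I_Q+\sum_{Q'\subset Q^*}J_{QQ'},\tag{15}$$
where
$$I_Q=\iint_{Q\times\mathbb T^d}K(x,y)\chi(x)\,d\Pi+\iint_{Q\times\mathbb T^d}K(x,y)U(x)\,d\nu\,d\nu,$$
$$J_{QQ'}=\iint_{Q\times Q'}F_\chi\,d\Pi+\iint_{Q\times Q'}F_U\,d\nu\,d\nu.$$
The fluxes are antisymmetric and the measures are symmetric, so $J_{QQ'}=-J_{Q'Q}$. Hence, on $\mathcal E$,
$$\int\phi Z\,d\mu_n=\int(\phi-\bar\phi)Z\,d\mu_n+\sum_Q\phi_QI_Q+\frac12\sum_Q\sum_{Q'\subset Q^*}(\phi_Q-\phi_{Q'})J_{QQ'}.$$
By Lemma 3(a), Hölder's inequality and $q\ge p$,
$$\|Z\|_{-1,p}^q\le C^q\Big(\int|hZ|^q\,d\mu_n+\sum_Qh^d|h^{-d}I_Q|^q+\sum_Q\sum_{Q'\subset Q^*}h^d|h^{1-d}J_{QQ'}|^q\Big).\tag{16}$$

**Step 3: moments of $I_Q$ and $J_{QQ'}$.** Suppose a random field $\Theta$ satisfies $\mathbb E[|\Theta(x_i)|^q\mid x_i]\le M^q$ for each $i$. Hölder's inequality gives
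$$\mathbb E\Big[\mathbf 1_{\mathcal E}\Big|\int_Q\Theta\,d\mu_n\Big|^q\Big]\le(2\mu(Q))^{q-1}\mu(Q)M^q\le(Ch^dM)^q.\tag{17}$$

Expand $\Pi=\mu_n\otimes\nu+\nu\otimes\mu$ and $\chi=\int\psi_z\,d\nu(z)$. Each of $J_{QQ'}$ and $I_Q$ becomes a sum of three terms. Each term is a double $\nu$-integral, possibly followed by an outer integral over one cube. The table lists the kernels, together with the constant $M$ of Lemma 7(b) supplied by Lemma 6 and (14).

| Term of | Kernel | $\nu$-variables | $M$ | Outer integral |
|---|---|---|---|---|
| $J_{QQ'}$ | $\mathbf 1_{Q'}(y)F_{\psi_z}(x,y)$ | $y,z$ | $Ch^{-2d-1}$ | $\int_Qd\mu_n(x)$ |
| $J_{QQ'}$ | $\mathbf 1_Q(x)F_{\psi_z}(x,y)$ | $x,z$ | $Ch^{-2d-1}$ | $\int_{Q'}d\mu(y)$ |
| $J_{QQ'}$ | $\mathbf 1_Q(x)\mathbf 1_{Q'}(y)F_U(x,y)$ | $x,y$ | $Ch^{-d-1}$ | none |
| $I_Q$ | $K(x,y)\psi_z(x)$ | $y,z$ | $Ch^{-2d}$ | $\int_Qd\mu_n(x)$ |
| $I_Q$ | $\mathbf 1_Q(x)D_\mu(x)\psi_z(x)$ | $x,z$ | $Ch^{-d}$ | none |
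| $I_Q$ | $\mathbf 1_Q(x)K(x,y)U(x)$ | $x,y$ | $Ch^{-d}$ | none |

An outer integral contributes a factor $Ch^d$, by (17) or by Minkowski's inequality. Lemma 7(b) therefore gives
$$\|\mathbf 1_{\mathcal E}J_{QQ'}\|_{L^q(\mathbb P)}\le Ch^{d-1}q/k,\qquad\|\mathbf 1_{\mathcal E}I_Q\|_{L^q(\mathbb P)}\le Ch^dq/k.$$
Inserting these bounds and Step 1 into (16) yields
$$\mathbb E\big[\mathbf 1_{\mathcal E}\|Z\|_{-1,p}^q\big]\le(Cq/k)^q.$$

**Step 4: tail bounds.** By Markov's inequality with $q=p+t$, we have $\mathbf 1_{\mathcal E}\|Z\|_{-1,p}\le Ct/k$ outside an event of probability at most $e^{-t}$.

Next apply Step 1 with $q=p+t+\log n$, and take a union bound over $i$. Each of the bounds
$$h^2\max_{X_n}|Z|\le Ch\,\frac{t+\log n}k,\qquad\max_{X_n}|\chi|\le Ch\sqrt{\frac{\ell\,(t+\log n)}k}$$
fails with probability at most $e^{-t}$. Together with (6), this proves the proposition. ∎

## 7. Proof of Theorem 2

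Now $K$ is symmetric, $\mu=dx$ and $D_\mu=1$. We work on $\mathcal E$, whose probability tends to one. Write
$$(f,g)_n=\int fg\,d\mu_n,\qquad\omega_0=\omega(x,x)\in\{\Phi(0),0\},\qquad\mathcal T=h\sqrt{\ell\log n/k}.$$
The solutions $u$ converge in $C^3$ to a nonconstant function. Thus $|\nabla u|\ge c$ on a fixed ball $\Omega$ for large $n$. Constants in this section may depend on the limit.

Lemma 5 gives
$$G_U(x,z)=\gamma K(x,z)\nabla u(z)\cdot(x-z)+O(h^{-d})\mathbf 1_{|x-z|\le Rh},\tag{18}$$
and the same formula holds with $\nabla u(x)$ in place of $\nabla u(z)$.

We use the Berry–Esseen theorem in the following form. If a sum of i.i.d. variables bounded by $M$ has variance $s^2$, then its standardized distribution function is uniformly within $CM/s$ of the Gaussian one.

### Step 1: the terms $h^2$ and $1/k$

We prove that
$$e_n\ge c(h^2+1/k)-O_{\mathbb P}(n^{-1/2}).\tag{19}$$

Let $w=u_n-U$, so that $A_nw=-A_\nu U$. On $L^2(\mu_n)$, the operator $A_n$ is symmetric and satisfies $0\le A_n\le Ch^{-2}$. Since $(v,w)_n=(U+w,A_nw)_n$,
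$$Ce_n\ge(v,u_n-u)_n=(v,U-u)_n+(w,A_nw)_n-(U,A_\nu U)_n.\tag{20}$$
We treat the three terms in turn.

**First term.** For $\zeta\in\mathbb Z^d$, put $s=2\pi h\,\zeta\cdot z$. The Fourier coefficients of $U$ and $u$ are
$$\hat U(\zeta)=\frac{\hat v(\zeta)}{1+\gamma\langle1-\cos s\rangle},\qquad\hat u(\zeta)=\frac{\hat v(\zeta)}{1+\gamma\langle s^2/2\rangle}.$$
The difference $s^2/2-(1-\cos s)$ is nonnegative, and it is at least $s^4/48$ for $|s|\le1$. So every frequency contributes nonnegatively to $\int v(U-u)\,dx$. A fixed nonzero frequency present in the limit of $v$ contributes at least $ch^2$. Hence
$$(v,U-u)_n\ge ch^2-O_{\mathbb P}(n^{-1/2}).$$

**Second term.** We have $(w,A_nw)_n\ge ch^2(A_nw,A_nw)_n\ge cY^2$, where
$$Y=\int|hA_\nu U|\,d\mu_n=\frac1n\sum_i\Big|\frac1n\sum_jhG_U(x_i,x_j)-hv(x_i)\Big|.$$
For fixed $x\in\Omega$, the variable $hG_U(x,x_j)$ has mean $hv(x)$ and is bounded by $Ch^{-d}$. By (18), its variance is at least $ch^{-d}$. Conditionally on $x_i\in\Omega$, the Berry–Esseen theorem applies to the sum over $j\ne i$ with error $O(k^{-1/2})$. It gives $\mathbb EY\ge ck^{-1/2}$.

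Resampling one point changes $Y$ by at most $\frac Cn(1+n'/k)$, where $n'$ counts the sample points within $Rh$ of its old or new position. This change has second moment at most $C/n^2$. The Efron–Stein inequality gives $\operatorname{Var}Y\le C/n=o(1/k)$. Therefore $(w,A_nw)_n\ge c/k$ with probability tending to one.

**Third term.** If $|H(x,y)|\le Ch^{-d}\mathbf 1_{|x-y|\le Rh}$, then $\iint H\,d\mu_n\,d\mu_n$ has variance at most $C(n^{-1}+n^{-2}h^{-d}+n^{-3}h^{-2d})\le C/n$. Thus
$$\iint H\,d\mu_n\,d\mu_n=\iint H\,dx\,dy+\frac1n\int H(x,x)\,dx+O_{\mathbb P}(n^{-1/2}).\tag{21}$$
Take $H=K(x,y)[U(x)^2+\frac\gamma2(U(x)-U(y))^2]$ and use (5). This gives
$$(U,A_\nu U)_n=(U,A_nU)_n-(U,v)_n=\frac{\omega_0}k\int U^2\,dx+O_{\mathbb P}(n^{-1/2}).$$

Inserting the three estimates into (20), we find
$$Ce_n\ge c(h^2+1/k)-C\omega_0/k-O_{\mathbb P}(n^{-1/2}).\tag{22}$$
This proves (19) when self-loops are removed.

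To handle self-loops, note that (5) gives $(D_{\mu_n},u_n)_n=(v,1)_n$, and that $\int u\,dx=\int v\,dx$. By (21) with $H=K(x,y)u(x)$,
$$(D_{\mu_n},u-u_n)_n=\frac{\omega_0}k\int v\,dx+O_{\mathbb P}(n^{-1/2}).$$
Hence $\omega_0/k\le Ce_n+O_{\mathbb P}(n^{-1/2})$. Substituting this into (22) proves (19) in both cases.

### Step 2: the term $\mathcal T$

Assume $h^{-1}\le k\le h^{-3}$, so that $\log n\asymp\log(1/h)$. We prove that
$$\mathbb P\big(\max_{X_n}|\chi|\ge c\mathcal T\big)\to1.\tag{23}$$

**Test functions.** We use a truncated fundamental solution of the Laplacian. Let $r=\sqrt h$, and let $L\ge2R$ be a large constant. Choose a smooth $\vartheta:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Define
$$\phi(x)=\int_{|x|}^\infty s^{1-d}\,\vartheta\Big(\frac s{Lh}\Big)\Big(1-\vartheta\Big(\frac{2s}r\Big)\Big)\,ds,\qquad\Lambda(x)=(|x|+Lh)^{1-d}\mathbf 1_{|x|\le2r}.$$
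For small $h$, the following estimates hold with constants independent of $L$. On the ball of radius $Rh$ about any point $x$,
$$|\phi|\le Cr\Lambda(x),\qquad|D^j\phi|\le C\Lambda(x)(|x|+Lh)^{1-j}\quad(j=1,2,3).$$
Moreover,
$$\|\nabla\phi\|_{L^2}^2\asymp\|\Lambda\|_{L^2}^2\asymp(Lh)^{2-d}\ell.$$

Choose $\lceil h^{-1/8}\rceil$ disjoint balls $\Omega_j\subset\Omega$ with radius $2r$ and centres $y_j$. Put
$$\phi_j=\phi(\cdot-y_j),\qquad\Psi_j(z)=\int\phi_j(x)G_U(x,z)\,dx.$$
The function $\Psi_j$ is supported in $\Omega_j$. Expanding $\phi_j$ about $z$ and using (14) and (18) gives
$$\Psi_j(z)=\gamma_h\sigma_\Phi\nabla\phi_j(z)\cdot\nabla u(y_j)+O\big((r+L^{-1})\Lambda(z-y_j)\big).$$
By radial symmetry, the main term has mean zero on $\Omega_j$ and has $L^2$ norm at least $c\|\Lambda\|_{L^2}$. Fix $L$ large enough that it dominates the error. Then
$$\inf_{s\in\mathbb R}\|\Psi_j-s\|_{L^2(\Omega_j)}^2\ge ch^{2-d}\ell,\qquad\sup|\Psi_j|\le Ch^{1-d}.\tag{24}$$

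**One of the linear statistics is large.** With probability tending to one, every $\Omega_j$ contains at least $n|\Omega_j|/2$ sample points. Condition on counts with this property. The sums $\sum_i\Psi_j(x_i)$ are then independent for different $j$.

By (24), each sum has variance at least $cnh^{2-d}\ell$, and its Berry–Esseen error is at most $Ck^{-1/2}\le Ch^{1/2}$. The one-sided Gaussian tail beyond $\frac14\sqrt{\log(1/h)}$ exceeds $2h^{1/16}$ for small $h$. We use the tail on the same side as the conditional mean of $\int\Psi_j\,d\nu$. It follows that $|\int\Psi_j\,d\nu|\ge c\mathcal T$ with conditional probability at least $h^{1/16}$. Since $(1-h^{1/16})^{h^{-1/8}}\to0$,
$$\mathbb P\Big(\max_j\Big|\int\Psi_j\,d\nu\Big|\ge c\mathcal T\Big)\to1.\tag{25}$$

**Passing to $\chi$.** The function $\Delta\phi$ is $O(h^{-d})$ on $|x|\le2Lh$, is $O(r^{-d})$ on $r/2\le|x|\le r$, and vanishes elsewhere. Taylor's theorem gives
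$$A\phi=\phi-\tfrac12\gamma_h\sigma_\Phi\Delta\phi+O\big(h(|x|+h)^{-d-1}\big).$$
Consequently,
$$\sum_Qh^d\sup_Q|A\phi_j|\le C.\tag{26}$$
Since $A$ is symmetric and $A\chi=-A_\nu U$,
$$-\int\Psi_j\,d\nu=\int\chi A\phi_j\,dx=\int\chi A\phi_j\,d\mu_n-\int\chi A\phi_j\,d\nu.$$
On $\mathcal E$, (26) bounds the absolute value of the first term on the right by $C\max_{X_n}|\chi|$.

For the second term, apply Lemmas 6 and 7(b) to the kernels $\mathbf 1_Q(y)A\phi_j(y)\psi_z(y)$, and sum over $Q$ using (26). Its $L^2(\mathbb P)$ norm is at most $Ch\sqrt\ell/k$. Its maximum over $j$ is therefore $O_{\mathbb P}(h^{7/8}\sqrt\ell/k)=o_{\mathbb P}(\mathcal T)$. Now (25) implies (23).

### Step 3: conclusion

Since $d\ge2$, we have $n^{-1/2}\le h/\sqrt k=o(\mathcal T)$. Thus (19) gives
$$e_n\ge c(h^2+1/k)-o_{\mathbb P}(\mathcal T).\tag{27}$$
Split the sequence into three parts.

- If $k<h^{-1}$, then $k\mathcal T\le C\sqrt h\log(1/h)\to0$, and (27) suffices.
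- If $k>h^{-3}$, then $\mathcal T/h^2\le Ck^{-1/6}\log k\to0$, and (27) again suffices.
- If $h^{-1}\le k\le h^{-3}$, then $h\log n\to0$. By (23), Lemma 5 and Proposition 8,
$$e_n\ge c\mathcal T-C_\delta(h^2+1/k)$$
with probability at least $1-\delta-o(1)$. Adding a sufficiently large multiple of (27) gives $e_n\ge c_\delta(h^2+1/k+\mathcal T)$ with probability at least $1-\delta-o(1)$.

This proves Theorem 2. ∎
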